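\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\pfister}[1]{{\langle\!\langle #1 \rangle\!\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{On the splitting of quasilinear quadratic forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof of S. Scully's theorem that Hoffmann's conjecture on maximal splitting holds for quasilinear quadratic forms. The same argument yields his analogue of Vishik's theorem on outer excellent connections and his restrictions on the higher defect indices. It consists of one application of the Leibniz rule, followed by dimension counts. An independent appendix treats the functoriality of the standard splitting pattern for every prime. \end{abstract}

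\maketitle

\section{Introduction}

Let $q$ be an anisotropic quadratic form over a field of characteristic different from 2, and suppose that $\dim q=2^n+m$ with $1\leq m\leq 2^n$. The first invariant produced by M. Knebusch's generic splitting tower \cite{Knebusch} is the Witt index $i_1(q)$ of $q$ over its own function field. D. Hoffmann \cite{Hoffmann1} proved that $i_1(q)\leq m$, and N. Karpenko \cite{Karpenko} later found all values that $i_1(q)$ can take. A. Vishik's work on excellent connections \cite{Vishik} shows that $i_1(q)$ also constrains the Witt index of $q$ over every other extension. When $i_1(q)=m$, the form is said to have \emph{maximal splitting}. Hoffmann conjectured that such a form is a Pfister neighbour as soon as $n\geq 2$ and $m>2^{n-2}$.

In characteristic 2, the same questions arise for the diagonal, or \emph{quasilinear}, quadratic forms. In \cite{Splitting}, S. Scully settled the conjecture for these forms and obtained three related results. We collect them in one statement (the notation is recalled in \S 2).

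\begin{theorem}[{S. Scully, \cite[Theorems 9.6, 9.4, 9.2 and 9.5]{Splitting}}] \label{main} Let $F$ have characteristic 2, and let $\phi$ be an anisotropic quasilinear quadratic form over $F$ of dimension $2^n+m$, where $n\geq 0$ and $1\leq m\leq 2^n$.
\begin{enumerate}
\item[$\mathrm{(1)}$] If $n\geq 2$ and $i_1(\phi)=m>2^{n-2}$, then $\phi$ is a quasi-Pfister neighbour.
\item[$\mathrm{(2)}$] We have $i_1(\phi)=m$ or $i_1(\phi)\leq m/2$.
\item[$\mathrm{(3)}$] Every extension $L$ of $F$ with $i_0(\phi_L)<m$ satisfies $i_0(\phi_L)\leq m-i_1(\phi)$.
\item[$\mathrm{(4)}$] If none of $\phi_0,\dots,\phi_{r-1}$ is a quasi-Pfister neighbour, then $i_1(\phi)\leq\dots\leq i_{r+1}(\phi)$.
\end{enumerate} \end{theorem}

The original proof rests on the incompressibility and ruledness theorems of B. Totaro \cite{Totaro} and Scully \cite{Rational}, on the theory of places, and on an induction over inseparable extensions. Scully afterwards found a structural explanation: the form $\phi_1$ is divisible by a quasi-Pfister form of dimension at least $i_1(\phi)$ \cite[Theorem 5.1]{Prime}. He applied this to maximal splitting in the same paper, where the proof still uses incompressibility. He then generalised it to pairs of forms \cite[Theorem 6.6]{Bound}, a result from which incompressibility can be deduced. This is the closest earlier work, and the most direct earlier route that we know of.

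Here we prove Theorem \ref{main} from the definitions. Proposition \ref{key} below is a version of Scully's divisibility theorem. Both its statement and the idea of turning isotropy into similarity factors are his. Our contribution is its proof, together with the deductions in \S\S 3--4. We replace the coefficients of $\phi$ by their square roots $v_i$, so that the function field is generated by a \emph{linear} expression $\xi=\sum x_iv_i$. The whole divisibility theorem then comes down to the identity
\[ v_it=\frac{\partial(\xi t)}{\partial x_i}-\xi\frac{\partial t}{\partial x_i}. \]
Differentiating a linear relation is of course a classical device. In this setting it removes any need for incompressibility, places, specialisation, the Cassels--Pfister theorem or induction. Part (1) requires only \S 2, \S 3.1 and the first proof in \S 4.

The paper \cite{Splitting} also proves a functoriality theorem for quasilinear forms of degree 2 or 3. The appendix, which is not needed for Theorem \ref{main}, proves that theorem in every prime degree.\\

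Throughout, $F$ is a field of prime characteristic $p$, and $p=2$ in \S\S 3--4. The fields occurring in any one argument are taken inside a common algebraically closed field. If $L$ is such a field and $S$ is a set of elements, then $LS$ denotes the $L$-linear span of $S$.

\section{Quasilinear $p$-forms}

This section translates the standard definitions (cf. \cite{Hoffmann2}) into linear algebra.

\subsection{Root spaces.} A \emph{quasilinear $p$-form} over $F$ is a form $\phi=\form{a_0,\dots,a_d}=\sum a_iX_i^p$ with $a_i\in F$, not all zero. Its zeros form a subspace, whose dimension is the \emph{defect index} $i_0(\phi)$. Thus $\phi$ is the direct sum of an anisotropic form $\phi_{an}$ and a zero form of dimension $i_0(\phi)$. We call $\phi$ \emph{split} if $\dim\phi_{an}=1$. None of our statements is affected by scaling, so we always take $a_0=1$.

Put $v_i=\sqrt[p]{a_i}$, and define the \emph{root space} of $\phi$ to be
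\[ V=Fv_0+\dots+Fv_d,\qquad v_0=1. \]
It consists of the $p$-th roots of the values of $\phi$. As $\phi(X)=(\sum X_iv_i)^p$, the zeros of $\phi$ over an extension $L$ of $F$ are exactly the $L$-linear relations among the $v_i$. Hence
\begin{equation} \label{span} \dim(\phi_L)_{an}=\dim_L LV. \end{equation}
This number does not change when $L$ is replaced by a purely transcendental extension. Note also that an anisotropic form is isomorphic to the form $v\mapsto v^p$ on its root space. An inclusion of root spaces of anisotropic forms therefore makes one a subform of the other.

\subsection{Quasi-Pfister forms.} These are the forms $\pfister{b_1,\dots,b_h}=\bigotimes_j\form{1,b_j,\dots,b_j^{p-1}}$. A form $\phi$ is a \emph{quasi-Pfister neighbour} if it is similar to a subform of a quasi-Pfister form of dimension less than $p\dim\phi$. Let $E=F(v_1,\dots,v_d)$.

\begin{lemma} \label{neighbour} If $\phi$ is anisotropic and $[E:F]<p\dim\phi$, then $\phi$ is a quasi-Pfister neighbour.
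\begin{proof} Choose a minimal set of generators $\beta_1,\dots,\beta_h$ of $E$ over $F$. Since $E^p\subset F$, the monomials in the $\beta_j$ with all exponents less than $p$ form an $F$-basis of $E$. So $\pfister{\beta_1^p,\dots,\beta_h^p}$ is anisotropic with root space $E$, and $V\subset E$. \end{proof} \end{lemma}

\subsection{Function fields and the standard splitting pattern.} \label{ff} Suppose that $\phi$ is not split, that is, $V\neq F$. We write $F(\phi)$ for the function field of the projective hypersurface $\phi=0$. Starting from $F_0=F$ and $\phi_0=\phi_{an}$, one sets
\[ F_r=F_{r-1}(\phi_{r-1}),\qquad \phi_r=(\phi_{F_r})_{an},\qquad i_r(\phi)=\dim\phi_{r-1}-\dim\phi_r, \]
until a split form $\phi_{h(\phi)}$ is reached. The dimensions of the $\phi_r$ make up the \emph{standard splitting pattern} of $\phi$.

We use the following model of the function field. Take variables $x=(x_1,\dots,x_d)$, and put
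\[ k=F(x),\qquad \xi=x_1v_1+\dots+x_dv_d,\qquad K=k(\xi)\subset E(x). \]
We have $E(x)^p\subset k$. Every ring between $k$ and $E(x)$ is therefore a field, and its degree over $k$ is a power of $p$. Since some $v_i$ lies outside $F$, we have $\xi\notin k$, and so $[K:k]=p$.

The point $(-\xi,x_1,\dots,x_d)$ is the generic point of the affine hypersurface $\phi=0$. This hypersurface is the product of an affine space and the cone $\phi_{an}=0$. Hence $K$ is purely transcendental over $F_1$, and \eqref{span} gives
\begin{equation} \label{dims} \dim_k kV=\dim\phi_0,\qquad \dim_K KV=\dim\phi_1. \end{equation}
Finally, the partial derivatives $\partial_i=\partial/\partial x_i$ on $E(x)$ are $E$-linear and preserve $k$. Thus
\begin{equation} \label{partials} \partial_i(kV)\subset kV,\qquad \partial_i\xi=v_i. \end{equation}

\section{Divisibility and a comparison result}

Let $p=2$, and keep the notation of \S \ref{ff}.

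\subsection{Divisibility of the first kernel.} The next proposition does not require $\phi$ to be anisotropic, which will be useful when we extend scalars.

\begin{proposition}[{cf. \cite[Theorem 5.1]{Prime}}] \label{key} Suppose that $\phi$ is not split, and let $T=kV\cap\xi kV$. Then $T$ is a $K$-vector space of dimension $i_1(\phi)$, and $tKV\subset KV$ for every $t\in T$.
\begin{proof} Since $\xi^2\in k^*$, we have $\xi T=T$, so $T$ is a vector space over $K=k+k\xi$. Counting $k$-dimensions in $KV=kV+\xi kV$ and using \eqref{dims}, we get
\[ 2\dim\phi_1=2\dim\phi_0-2\dim_KT. \]
This proves the first claim. If $t\in T$, then both $t$ and $\xi t$ lie in $kV$. By \eqref{partials},
\[ v_it=\partial_i(\xi t)-\xi\,\partial_it\in kV+\xi kV=KV\qquad(1\leq i\leq d). \]
As $v_0t=t$ also lies in $KV$, the second claim follows. \end{proof} \end{proposition}

Let $G=K[T]$ be the subfield of $E(x)$ generated by $K$ and $T$. By the proposition, $KV$ is a vector space over $G$. Writing $g=[G:K]$ and $c=\dim_GKV$, we obtain
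\begin{equation} \label{cg} \dim\phi_1=cg,\qquad g\geq i_1(\phi),\qquad g\text{ is a power of }2. \end{equation}

\begin{lemma} \label{small} If $\phi$ is anisotropic and $c\leq 2$, then $\phi$ is a quasi-Pfister neighbour.
\begin{proof} Since $1\in KV$, we can write $KV=G+Gv$ for some $v\in KV$. This is a ring, because $v^2\in k\subset G$. It contains $k$ and all the $v_i$, so it equals $E(x)$. Therefore
\[ [E:F]=[E(x):k]=2\dim_KKV=2\dim\phi_1<2\dim\phi, \]
and Lemma \ref{neighbour} applies. \end{proof} \end{lemma}

\subsection{Comparison under scalar extension.} The field $G$ also controls how $i_1$ changes over an arbitrary extension of $F$.

\begin{proposition} \label{comparison} Let $L$ be an extension of $F$ such that $\tau=(\phi_L)_{an}$ is not split. If $2\dim\tau_1>\dim\phi_1$, then $i_1(\tau)\geq i_1(\phi)$.
\begin{proof} Take the variables $x$ to be independent over $L$, and let $M=L(x)(\xi)$. This is the field attached to $\phi_L$ in \S \ref{ff}, so $\dim_MMV=\dim\tau_1$. A $G$-basis of $KV$ spans $MV$ over the field $MG$. Hence
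\[ c\,[MG:M]\geq\dim\tau_1>\tfrac12\,cg. \]
But $[MG:M]$ is a power of 2 not exceeding $g$, so it equals $g$. In other words, $K$-linearly independent elements of $G$ remain independent over $M$. In particular, $\dim_MMT=i_1(\phi)$. On the other hand, $T$ is contained in $L(x)V\cap\xi L(x)V$. By Proposition \ref{key} applied to $\phi_L$, the latter is an $M$-vector space of dimension $i_1(\tau)$. \end{proof} \end{proposition}

\section{Applications to quasilinear quadratic forms}

Now let $\phi$, $n$ and $m$ be as in Theorem \ref{main}, and let $c$ and $g$ be as in \eqref{cg}. We start with Hoffmann's conjecture.

\begin{proof}[Proof of Theorem \ref{main} (1)] Here $cg=\dim\phi_1=2^n$ and $g\geq i_1(\phi)>2^{n-2}$. So $c$ is a power of 2 smaller than 4, and Lemma \ref{small} applies. \end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)] Since $g\leq\dim\phi_1<2^{n+1}$, the integer $g$ divides $2^n$. It therefore divides $\dim\phi_1-2^n=m-i_1(\phi)$, which is greater than $-g$. It follows that either $m-i_1(\phi)=0$ or $m-i_1(\phi)\geq g\geq i_1(\phi)$. \end{proof}

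In particular $\dim\phi_1\geq 2^n$, which is the bound of Hoffmann and A. Laghribi \cite{HL}. The other two parts follow from the comparison result.

\begin{proof}[Proof of Theorem \ref{main} (3)] Let $\tau=(\phi_L)_{an}$. By hypothesis, $2^n<\dim\tau\leq 2^{n+1}$. The bound just proved, applied to $\tau$, gives $\dim\tau_1\geq 2^n>\frac12\dim\phi_1$. By Proposition \ref{comparison},
\[ 2^n+m-i_0(\phi_L)=\dim\tau=\dim\tau_1+i_1(\tau)\geq 2^n+i_1(\phi). \qedhere \] \end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)] As $i_{j+1}(\phi)=i_1(\phi_j)$, it is enough to treat $r=1$. Then $c\geq 3$ by Lemma \ref{small}, so $\dim\phi_1\geq 3i_1(\phi)$. If we had $i_2(\phi)<i_1(\phi)$, then $\dim\phi_2>\frac23\dim\phi_1$. Proposition \ref{comparison} with $L=F(\phi)$ and $\tau=\phi_1$ would then give $i_2(\phi)\geq i_1(\phi)$, a contradiction. \end{proof}

\begin{remarks} Two further results of Scully can be read off from the above.
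\begin{enumerate}
\item[$\mathrm{(1)}$] By \eqref{cg}, the remainder of $\dim\phi-1$ modulo $g$ is $i_1(\phi)-1$. This is the full quasilinear analogue of Karpenko's theorem, first proved in \cite{Prime}.
\item[$\mathrm{(2)}$] If $\phi_L$ is not split and $\tau=(\phi_L)_{an}$, then $i_0(\phi_{L(\phi)})-i_1(\phi)=\dim\phi_1-\dim\tau_1$. By Proposition \ref{comparison}, this number is at least $\min\{i_0(\phi_L),\lceil\frac12\dim\phi_1\rceil\}$. This is the comparison inequality for $p=2$ on which \cite[\S 9]{Splitting} is based.
\end{enumerate} \end{remarks}

\appendix

\section{Functoriality of the standard splitting pattern}

Here $p$ is any prime. For $p\leq 3$, the following result is \cite[Theorem 8.1]{Splitting}. We do not know of an earlier proof for $p>3$.

\begin{theorem} Let $\phi$ and $\psi$ be anisotropic quasilinear $p$-forms of dimension at least 2, and suppose that $\phi$ is isotropic over $F(\psi)$.
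\begin{enumerate}
\item[$\mathrm{(1)}$] We have $h(\psi)\leq h(\phi)$, and $\dim\psi_r\leq\dim\phi_r$ for $1\leq r\leq h(\psi)$.
\item[$\mathrm{(2)}$] If $\psi_{F(\phi)}$ is isotropic, all these inequalities are equalities. Conversely, if $\dim\psi_1=\dim\phi_1$, then $\psi_{F(\phi)}$ is isotropic.
\end{enumerate}
\begin{proof} Keep $V,v_i,k,\xi,K$ for $\phi$. The corresponding objects for $\psi$ will be $W$, $w_j$, $l=F(y)$, $\eta=\sum_{j\geq1} y_jw_j$ and $L=l(\eta)$. We now write $E$ for the field generated over $F$ by $V$ and $W$, and $\partial_j$ for $\partial/\partial y_j$.

Using $r$ disjoint copies of the variables $x$, we obtain a rational function field $k_r$ over $F$, copies $\xi_1,\dots,\xi_r$ of $\xi$, and a field $K_r=k_r(\xi_1,\dots,\xi_r)$. Repeated use of \S \ref{ff} shows that, for $r\leq h(\phi)$, the field $K_r$ is purely transcendental over $F_r$, with $[K_r:k_r]=p^r$ and $\dim_{K_r}K_rV=\dim\phi_r$. For larger $r$, we have $\dim_{K_r}K_rV=1$. Define $l_r$, $\eta_\nu$ and $L_r\supset L_1=L$ in the same way for $\psi$.

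Since $\phi_L$ is isotropic, $\eta$ is a root of a nonzero polynomial $f=\sum_{i=0}^dv_if_i$, where the $f_i\in l[Z]$ have degree less than $p$. Choose $f$ of least degree. Then $t=f'(\eta)$ is a nonzero element of $LV$. Differentiating $f(\eta)=0$, with $\partial_j$ acting on polynomials coefficientwise, gives
\begin{equation} \label{tw} w_jt=-(\partial_jf)(\eta)\in LV\qquad(j\geq 1). \end{equation}
Thus $tW\subset LV$.

(1) We claim that for $1\leq r\leq h(\psi)$,
\begin{equation} \label{chain} \dim\psi_r\leq\dim_{L_r}L_rV\leq\dim_{K_r}K_rV. \end{equation}
This suffices: if $h(\psi)>1$, the case $r=h(\psi)-1$ shows that $h(\psi)-1<h(\phi)$. The first inequality follows from $tW\subset LV$. For the second, we deform the $\eta_\nu$.

Let $B=l_rE$, and take new variables $s=(s_{\nu i})$, where $1\leq\nu\leq r$ and $0\leq i\leq d$. Let $f^{(\nu)}$ be the copy of $f$ belonging to $\eta_\nu$. As $\eta_\nu$ is a simple root of $f^{(\nu)}$, Hensel's lemma provides $\zeta_\nu\in B[[s]]$ with constant term $\eta_\nu$ and
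\[ f^{(\nu)}(\zeta_\nu)=\sum_{i=0}^d s_{\nu i}v_i. \]
Let $P$ be the fraction field of $l_r[[s]]$, and put $Q=P(\zeta_1,\dots,\zeta_r)$. Since $\zeta_\nu^p\in P$, we have $[Q:P]\leq p^r=[L_r:l_r]$.

Choose an $l_r$-basis of $L_rV$ consisting of products $v_i\prod\eta_\nu^{e_\nu}$. The corresponding products $v_i\prod\zeta_\nu^{e_\nu}$ are independent over $P$. Indeed, their coordinate matrix with respect to an $l_r$-basis of $B$ has entries in $l_r[[s]]$, and has a maximal minor with nonzero constant term. Hence $\dim_PQV\geq\dim_{l_r}L_rV$, and so $\dim_QQV\geq\dim_{L_r}L_rV$.

It remains to embed $K_r$ in $Q$ over $F$. The elements $z_{\nu i}=s_{\nu i}-f_i^{(\nu)}(\zeta_\nu)$ of $Q$ satisfy $z_{\nu0}=-\sum_{i\geq1}z_{\nu i}v_i$. The $r(d+1)$ variables $s_{\nu i}$ are therefore algebraic over the field generated over $l_r$ by the $r(d+1)$ elements $\zeta_\nu$ and $z_{\nu i}$ with $i\geq 1$. So these elements are algebraically independent, and the $z_{\nu i}$ with $i\geq0$ generate a copy of $K_r$ over $F$. This proves \eqref{chain}.

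(2) The first assertion follows from (1) by symmetry. Suppose that $\dim\psi_1=\dim\phi_1$. Then $tLW=LV$ by \eqref{chain}. Let $n_1,\dots,n_b$ be a basis of the kernel of the map $L^{d+1}\to LV$, $\lambda\mapsto\sum\lambda_iv_i$, and put $\mathbf f=(f_0,\dots,f_d)$. By \eqref{tw}, the images of $\mathbf f'(\eta)$ and the $(\partial_j\mathbf f)(\eta)$ span $tLW=LV$. Together with the $n_\nu$, these vectors therefore span $L^{d+1}$.

Take new variables $u=(u_1,\dots,u_b)$, and consider the isotropic vector
\[ z=(z_0,\dots,z_d)=\mathbf f(\eta)+\sum_\nu u_\nu n_\nu\in L(u)^{d+1}\subset E(y,u)^{d+1}. \]
At $u=0$, its partial derivatives are the $n_\nu$ and the $(\partial_j\mathbf f)(\eta)+w_j\mathbf f'(\eta)$. Adding the single vector $\mathbf f'(\eta)$ gives a spanning set of $E(y)^{d+1}$, so the Jacobian matrix of $z$ has rank at least $d$. Hence $E(z)$ has transcendence degree at least $d$ over $E$. As $z_0=-\sum_{i\geq1}z_iv_i$, the field $K'=F(z)$ is a copy of $K$ inside $L(u)$.

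Finally, both $[K'E:K']$ and $[L(u)E:L(u)]$ equal $[E:F]/p$. Elements of $E$ which are independent over $K'$ thus remain independent over $L(u)$. The $w_j$ (including $w_0=1$) are dependent over $L$, so they are dependent over $K'$. Therefore $\psi$ is isotropic over $K$, and hence over $F(\phi)$. \end{proof} \end{theorem}

\begin{thebibliography}{Scu16b}

\bibitem[Hof95]{Hoffmann1} D. W. Hoffmann, \emph{Isotropy of quadratic forms over the function field of a quadric}, Math. Z. 220 (1995), 461--476.

\bibitem[Hof04]{Hoffmann2} D. W. Hoffmann, \emph{Diagonal forms of degree $p$ in characteristic $p$}, Contemp. Math. 344 (2004), 135--183.

\bibitem[HL06]{HL} D. W. Hoffmann and A. Laghribi, \emph{Isotropy of quadratic forms over the function field of a quadric in characteristic 2}, J. Algebra 295 (2006), 362--386.

\bibitem[Kar03]{Karpenko} N. A. Karpenko, \emph{On the first Witt index of quadratic forms}, Invent. Math. 153 (2003), 455--462.

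\bibitem[Kne76]{Knebusch} M. Knebusch, \emph{Generic splitting of quadratic forms, I}, Proc. London Math. Soc. 33 (1976), 65--93.

\bibitem[Scu12]{Splitting} S. Scully, \emph{On the splitting of quasilinear $p$-forms}, arXiv:1210.7836.

\bibitem[Scu13]{Rational} S. Scully, \emph{Rational maps between quasilinear hypersurfaces}, Compos. Math. 149 (2013), 333--355.

\bibitem[Scu16a]{Prime} S. Scully, \emph{Hoffmann's conjecture for totally singular forms of prime degree}, Algebra Number Theory 10 (2016), 1091--1132.

\bibitem[Scu16b]{Bound} S. Scully, \emph{A bound for the index of a quadratic form after scalar extension to the function field of a quadric}, arXiv:1607.07529.

\bibitem[Tot08]{Totaro} B. Totaro, \emph{Birational geometry of quadrics in characteristic 2}, J. Algebraic Geom. 17 (2008), 577--597.

\bibitem[Vis11]{Vishik} A. Vishik, \emph{Excellent connections in the motives of quadrics}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 183--195.

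\end{thebibliography}

\end{document}
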